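\documentclass[onecolumn,11pt,aps,nofootinbib,tightenlines]{revtex4}

\usepackage{dsfont}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}
\newcommand{\id}{\mathds{1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

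\begin{document}
\title{Elliptic curves and 1D quantum phases without commuting Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct gapped quantum spin chains whose phase contains no commuting Hamiltonian. They are translationally invariant, frustration-free and of finite range. Their ground spaces are spanned by products of coherent states along the solutions of a hyperbolic recursion on an elliptic curve. The simplest one has nearest-neighbour interactions, a gap of at least $1/6$ and exactly $(2^N-1)^2$ ground states on a ring of $N$ sites.

The obstruction is an integer index of two local approximate symmetries, which is non-zero at arbitrarily large separation. It does not rely on translational invariance, and it survives blocking and stacking with arbitrary systems. A circuit that maps the ground space to that of a commuting Hamiltonian needs depth linear in $N$, and on the infinite chain no automorphism of the observable algebra maps the ground states onto those of a commuting projector model. Thus the reduction to commuting fixed points, on which the classification of 1D phases by Matrix Product States rests, fails for general gapped chains.
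\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article studies subspaces of a quantum spin chain that are spanned by products of theta-function coherent states. We determine their intersections and estimate the angles between them. Our purpose is to decide a basic question about phase diagrams in one dimension: does every gapped phase contain a Hamiltonian whose local terms commute? We show that the answer is no.

Two local Hamiltonians lie in one phase if they are joined by a path along which the gap above the ground states stays open. The standard classification in 1D~\cite{CGW,SPC} treats parent Hamiltonians of Matrix Product States (MPS). After blocking sites it deforms each of them into a renormalization fixed point, which is a commuting Hamiltonian, and then reads off the phase from the ground state degeneracy. Bachmann and Ogata~\cite{BO} and Szehr and Wolf~\cite{SW} constructed paths between parent Hamiltonians without blocking. Later work removed the MPS assumption in important cases. Ogata~\cite{Ogata} reduced gapped frustration-free chains with bounded degeneracy and a unique bulk ground state to MPS. De Roeck, Fraas and Carvalho~\cite{DFC} proved that non-degenerate gapped ground states of spin chains are short-range entangled. These results do not cover gapped chains whose degeneracy grows with the length, although such chains are common~\cite{Lemm,FN}. Beigi~\cite{Beigi} described the ground states of commuting chains of any degeneracy by directed graphs, and left the classification of general chains open. If every gapped chain could be deformed into a commuting one, that problem would reduce to a problem about graphs.

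Our simplest counterexample is explicit. For even $d\geq128$ and $z\in\bC$ let
\begin{align}
\varphi(z)=\sum_{k\in\bZ}e^{-\pi k^2/d+2\pi ikz}\,\ket{k\bmod d}\ \in\bC^d,\label{example}
\end{align}
and let $h$ be the projector on $\bC^d\otimes\bC^d$ whose kernel is spanned by the vectors $\varphi(z)\otimes\varphi(2z)$. On a ring of $N\geq3$ sites the Hamiltonian $\sum_jh_{j,j+1}$ has a gap of at least $1/6$. It has one ground state for each point of period $N$ of the doubling map on the torus $\bC/\bZ[i]$, hence $4^N-2\cdot2^N+1$ in all (Theorem~\ref{gap}). The negative coefficient cannot arise from counting closed paths in a graph. For large $d$ we prove that the chain cannot be turned into a commuting one even if translational invariance is dropped, arbitrary systems are stacked onto it, and circuits of any sublinear depth are allowed (Theorem~\ref{main}). The same holds for a chain attached to any integer polynomial that is not a monomial and has no zero on the unit circle. The point counts of every elliptic curve over a finite field also occur as degeneracies.

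The closest earlier models are the quantum breakdown chains of Hu, Han and Lian~\cite{HL,HHL}. Their bosonic chain has product ground states along orbits of the doubling map of the circle. For finite spins they find numerically a band of $2^N-1$ nearly degenerate states, and they suggest that it falls outside existing classifications. We know of no earlier proof that a gapped chain of finite-dimensional spins lies in a phase without commuting Hamiltonians. In two dimensions and with a $U(1)$ symmetry, the Hall conductance is an obstruction of this kind~\cite{KF}.

Several of our tools come from elsewhere. The ground spaces are modelled on twisted homogeneous coordinate rings~\cite{AV}; for algebraic geometry applied to ferromagnetic ground spaces see~\cite{LM}. The local terms are Gaussian projections in noncommutative tori~\cite{Boca,Luef}, and the passage from angles to gaps follows~\cite{FNW}. The index is the winding number of almost commuting unitaries~\cite{Voi,EL,Exel}, applied to compressions as in~\cite{HaLo}. One of the two symmetries is built from a homoclinic point in the sense of~\cite{LS}. Its exponentially small effect on distant sites resembles the braiding phases of infinite-component Chern--Simons theories~\cite{Ma}.

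\section{Coherent States on Products of Elliptic Curves}

\subsection{Preliminaries on theta functions and Weyl operators}\label{prel}

Let $\Lambda\subset\bC$ be a lattice of unit covolume and let $E=\bC/\Lambda$. For $z,w\in\bC^N$ we write $\bar z\cdot w=\sum_j\bar z_jw_j$ and $\sigma(z,w)=\operatorname{Im}(\bar z\cdot w)$. The form $\sigma$ is integral and unimodular on $\Lambda^N$, so the characters of $E^N$ are $z\mapsto e^{2\pi i\sigma(\lambda,z)}$ with $\lambda\in\Lambda^N$. The ring $\cR=\{\beta\in\bC\,|\,\beta\Lambda\subseteq\Lambda\}$ contains $\bZ$. It is closed under complex conjugation because $\sigma(\bar\beta\lambda,\mu)=\sigma(\lambda,\beta\mu)$.

Throughout, $d$ is a positive even integer. For $a\in\bC^N$ the Weyl operator $W(a)$ acts on entire functions by $(W(a)F)(z)=e^{\pi d\,\bar a\cdot z-\pi d|a|^2/2}F(z-a)$. One has
\begin{align}
W(a)W(b)=e^{\pi id\sigma(a,b)}W(a+b)=e^{2\pi id\sigma(a,b)}W(b)W(a).\label{weyl}
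\end{align}
We let these operators act on two Hilbert spaces.

\emph{1.~Spins:} Let $\cH$ be the space of entire functions on $\bC$ that are fixed by all $W(\lambda)$, $\lambda\in\Lambda$, with $\norm{F}^2=d\int_E|F(z)|^2e^{-\pi d|z|^2}$. It has dimension $d$. The analogous space on $\bC^N$ is $\cH^{\otimes N}=H^0(E^N,\cL)$, where $\cL$ is a line bundle with Hermitian form $d|z|^2$~\cite[\S\S2--3]{Mumford}. For $b\in\Lambda^N/d$ the operator $W(b)$ acts on $\cH^{\otimes N}$ as a product of single-site unitaries. The coherent vector $e_z\in\cH^{\otimes N}$ is the product vector defined by $\langle e_z,F\rangle=F(z)e^{-\pi d|z|^2/2}$. Up to a phase we have $W(b)e_z=e_{z+b}$. In particular $\proj{e_z}$ depends only on the class of $z$ in $E^N$.

\emph{2.~Fock space:} Let $\cF(\bC^N)$ be the space of entire functions with $\norm{F}^2=d^N\int_{\bC^N}|F(z)|^2e^{-\pi d|z|^2}<\infty$. Here every $W(a)$ is unitary. The vectors $\ket a=W(a)1$ satisfy $|\langle a|b\rangle|=e^{-\pi d|a-b|^2/2}$, and a bounded operator $X$ is determined by the numbers $\langle a|X|a\rangle$. The second quantization of a linear contraction $A$ is $\Gamma(A)F=F\circ A^*$. It is multiplicative in $A$, it preserves the homogeneous polynomials of degree $n$ and has norm $\norm{A}^n$ on them, and $\Gamma(0)=\proj0$. If $q$ is the orthogonal projector onto a subspace $\cU$, then $W(a)\Gamma(q)W(a)^*$ projects onto the closed span of the $\ket z$ with $z\in a+\cU$. For $a\perp\cU$ this projector is $\id\otimes\proj a$ on $\cF(\bC^N)=\cF(\cU)\otimes\cF(\cU^\perp)$.

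The following facts are standard. They allow us to prove estimates on spins by computing in Fock space.

\begin{lemma}\label{calculus}\
\begin{enumerate}
\item On $\cH^{\otimes N}$ we have $\proj{e_z}=d^{-N}\sum_{\lambda\in\Lambda^N}e^{-2\pi i\sigma(\lambda,z)}e^{-\pi|\lambda|^2/2d}\,W(\lambda/d)$.
\item There is a $*$-homomorphism from the $C^*$-algebra generated on $\cF(\bC^N)$ by the $W(\lambda/d)$, $\lambda\in\Lambda^N$, which sends each generator to the operator $W(\lambda/d)$ on $\cH^{\otimes N}$.
\item For $0<c<1$ we have on $\cF(\bC^k)$
$$\norm{\Gamma(\sqrt c)W(a)\Gamma(\sqrt c)}\leq(1-c^2)^{-k/2}\exp\Big(-\frac{\pi d}{2}\,\frac{1-c}{1+c}\,|a|^2\Big).$$
\end{enumerate}
\end{lemma}
A proof is given in Appendix~\ref{appcalc}.

\subsection{Intersections of spaces of coherent states}

\begin{definition}[Hyperbolicity]
A polynomial $p(x)=\sum_{k=0}^rp_kx^k$ with coefficients in $\cR$ is called \emph{hyperbolic} if $r\geq1$, $p_0p_r\neq0$ and $p$ has no zero on the unit circle. We write $m$ and $M$ for the minimum and the maximum of $|p|^2$ on the unit circle, so that $0<m<M$.
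\end{definition}

Fix a hyperbolic $p$ and a ring $\bZ_N$ of $N>r$ sites. We also write $p$ for the circulant matrix $(pz)_j=\sum_kp_kz_{j+k}$, whose eigenvalues are the $p(\zeta)$ with $\zeta^N=1$. For $S\subseteq\bZ_N$ let $p_S:\bC^N\rightarrow\bC^S$ consist of the rows indexed by $S$. Then
\begin{align}
m\id\leq p_Sp_S^*\leq M\id.\label{bounds}
\end{align}
Hence $p_S$ induces a surjective homomorphism $E^N\rightarrow E^S$. We denote its kernel by $Z_S$ and put
$$\cG_S=\textnormal{span}\{e_z\,|\,z\in Z_S\}\subseteq\cH^{\otimes N}.$$
The projector onto $\cG_S$ is $P_S$, and we abbreviate $P_j=P_{\{j\}}$.

\begin{lemma}\label{koszul}
Let $d>M$. For every $N>r$ the following hold.
\begin{enumerate}
\item $\cG_S=\bigcap_{j\in S}\cG_{\{j\}}$ for all $S\subseteq\bZ_N$.
\item For $S=\bZ_N$ the vectors $e_z$, $z\in Z_S$, form a basis of $\cG_S$. Their number is $\prod_{\zeta^N=1}|p(\zeta)|^2$.
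\end{enumerate}
\end{lemma}
\begin{proof}
Each $Z_{\{j\}}$ is a smooth divisor in $E^N$, namely the pullback of the origin of $E$ under $z\mapsto(pz)_j$. By~\eqref{bounds} these divisors meet transversally. Write $D_J=\sum_{j\in J}Z_{\{j\}}$. The Koszul complex
$$0\rightarrow\cL(-D_S)\rightarrow\cdots\rightarrow\bigoplus_{J\subseteq S,\,|J|=2}\cL(-D_J)\rightarrow\bigoplus_{j\in S}\cL(-Z_{\{j\}})\rightarrow\cL\rightarrow\cL|_{Z_S}\rightarrow0$$
is therefore exact, with $Z_S$ reduced. A line bundle of degree one on $E$ has Hermitian form $|z|^2$. So $\cL(-D_J)$ has Hermitian form $d|z|^2-|p_Jz|^2$, which is positive definite since $d>M$. A line bundle with positive definite form on an abelian variety has no higher cohomology~\cite[\S16]{Mumford}. Splitting the complex into short exact sequences, starting from the left, we see that its sequence of global sections is exact.

Exactness at $H^0(\cL)$ says that every section vanishing on $Z_S$ is a sum over $j\in S$ of sections vanishing on $Z_{\{j\}}$. As $F(z)=0$ is equivalent to $F\perp e_z$, this reads $\cG_S^\perp=\sum_{j\in S}\cG_{\{j\}}^\perp$ and proves~\emph{1.} For $S=\bZ_N$ the group $Z_S$ has $|\det p|^2$ elements. Restriction of sections to these points is surjective, so the corresponding $e_z$ are linearly independent. This proves~\emph{2.}
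\end{proof}

\subsection{Angles between spaces of coherent states}

A character of $E^N$ is trivial on $Z_S$ iff it factors through $p_S$, that is, iff its label is $p_S^*\mu$ with $\mu\in\Lambda^S$. Let $v_S=\det(p_Sp_S^*)$. Averaging point~\emph{1.}~of Lemma~\ref{calculus} with the normalized Haar measure of $Z_S$ gives
\begin{align}
T_S:=v_Sd^{N-|S|}\int_{Z_S}\proj{e_z}=v_Sd^{-|S|}\sum_{\mu\in\Lambda^S}e^{-\pi|p_S^*\mu|^2/2d}\,W(p_S^*\mu/d).\label{TS}
\end{align}
This operator is positive and has range $\cG_S$. We use it to compare the angles between the spaces $\cG_S$ with those between the subspaces $\ker p_S\subseteq\bC^N$. Let $q_S$ be the orthogonal projector onto $\ker p_S$.

\begin{theorem}\label{angles}
Let $k\geq1$ and $0<c<1$, and suppose that $d$ is so large that
\begin{align}
\eta:=(1-c^2)^{-k/2}\sum_{0\neq\mu\in\Lambda^k}\exp\Big(-\frac{\pi d}{2M}\,\frac{1-c}{1+c}\,|\mu|^2\Big)\leq\frac1{10}.\label{eta}
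\end{align}
Then the following hold for every $N>r$.
\begin{enumerate}
\item If $|S|\leq k$ then $\norm{T_S-P_S}\leq\eta$.
\item If $|A\cup B|\leq k$ and $\norm{q_Aq_B-q_{A\cup B}}\leq c$ then $\norm{P_AP_B-P_{A\cup B}}\leq c+6\eta$.
\end{enumerate}
\end{theorem}
Note that $\eta$ does not depend on $N$ and decays exponentially in $d$.

\begin{proof}
\emph{1.} Let $\hat T_S$ be the series in~\eqref{TS}, read as an operator on $\cF(\bC^N)$. Put $\cN_S=(\ker p_S)^\perp$. For $\mu\in\Lambda^S$ let $a_\mu\in\cN_S$ solve $p_Sa_\mu=\mu$, so that $|a_\mu|^2\geq|\mu|^2/M$. Let
$$\Pi_S^\mu=W(a_\mu)\Gamma(q_S)W(a_\mu)^*=\id\otimes\proj{a_\mu}$$
be the projector onto the closed span of the $\ket z$ with $p_Sz=\mu$. Consider the summation map $J_S:\bigoplus_\mu\ran\Pi_S^\mu\rightarrow\cF(\bC^N)$. Since $\norm{\Pi_S^\mu\Pi_S^\nu}\leq e^{-\pi d|\mu-\nu|^2/2M}$, the Schur test gives
\begin{align}
\norm{J_S^*J_S-\id}\leq\eta.\label{gram}
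\end{align}
We claim that
\begin{align}
\hat T_S=\sum_{\mu\in\Lambda^S}\Pi_S^\mu=J_SJ_S^*.\label{janssen}
\end{align}
Both sides act trivially on $\cF(\ker p_S)$. By~\eqref{weyl} their expectations in $\ket z$, $z\in\cN_S$, are
$$v_Sd^{-|S|}\sum_\mu e^{-\pi|p_S^*\mu|^2/d}\,e^{2\pi i\sigma(p_S^*\mu,z)}\qquad\textnormal{and}\qquad\sum_\mu e^{-\pi d|z-a_\mu|^2}.$$
These agree by Poisson summation, because the lattice $p_S^*\Lambda^S\subset\cN_S$ has covolume $v_S$ and is $\sigma$-dual to $\{a_\mu\}$. This proves~\eqref{janssen}, which is the Janssen representation of Gabor analysis, cf.~\cite{Luef}.

By~\eqref{gram} and~\eqref{janssen} the spectrum of $\hat T_S$ lies in $\{0\}\cup[1-\eta,1+\eta]$. By point~\emph{2.}~of Lemma~\ref{calculus} so does the spectrum of $T_S$. As $P_S$ is the range projector of $T_S$, the assertion follows.

\emph{2.} For $\nu\in\Lambda^{A\cap B}$ let $T_A^\nu$ be the sum of those $\Pi_A^\mu$ for which $\mu$ restricts to $\nu$. This operator is supported on $\ran\Pi_{A\cap B}^\nu$ and satisfies $0\leq T_A^\nu\leq\hat T_A$. With $J=J_{A\cap B}$ and $D_A=\bigoplus_\nu T_A^\nu$ we thus have $\hat T_A=JD_AJ^*$ and $\norm{D_A}\leq1+\eta$. The same holds for $B$, and~\eqref{gram} gives
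\begin{align}
\norm{\hat T_A\hat T_B-JD_AD_BJ^*}\leq(1+\eta)^3\eta.\label{offdiag}
\end{align}
The operator $JD_AD_BJ^*$ is the sum of $\Pi_A^\mu\Pi_B^{\mu'}$ over the pairs $(\mu,\mu')$ that agree on $A\cap B$. These pairs are the elements $\kappa\in\Lambda^{A\cup B}$. All sums converge absolutely between vectors $\ket z$, so they may be rearranged. For each $\kappa$ the point $a_\kappa\in\cN_{A\cup B}$ satisfies both $p_Aa_\kappa=\mu$ and $p_Ba_\kappa=\mu'$. Therefore
\begin{align}
JD_AD_BJ^*-\hat T_{A\cup B}=\sum_\kappa W(a_\kappa)\big(\Gamma(q_Aq_B)-\Gamma(q_{A\cup B})\big)W(a_\kappa)^*.\label{diag}
\end{align}
Every term acts trivially on $\cF(\ker p_{A\cup B})$. On $\cF(\cN_{A\cup B})$ the bracket equals $\Gamma(X)-\Gamma(0)$, where $X$ is the restriction of $q_Aq_B$ and $\norm X\leq c$. Put $G=\Gamma(\sqrt c)-\Gamma(0)$. Then
$$\Gamma(X)-\Gamma(0)=G\,\Gamma(X/c)\,G,\qquad\norm{\Gamma(X/c)}\leq1,\qquad\norm{G}^2\leq c.$$
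Let $Y$ be the row operator with entries $W(a_\kappa)G$. The right-hand side of~\eqref{diag} is $Y\big(\bigoplus_\kappa\Gamma(X/c)\big)Y^*$. By the Schur test its norm is at most
$$\norm{Y^*Y}\leq\norm G^2+\sum_{\kappa\neq0}\norm{GW(a_\kappa)G}\leq c+\eta.$$
The last step uses point~\emph{3.}~of Lemma~\ref{calculus} and the fact that $G$ is the product of $\Gamma(\sqrt c)$ with the commuting projector $\id-\Gamma(0)$. Together with~\eqref{offdiag} and point~\emph{2.}~of Lemma~\ref{calculus} we obtain $\norm{T_AT_B-T_{A\cup B}}\leq c+\eta+(1+\eta)^3\eta$. By~\emph{1.}, replacing each $T$ by $P$ costs at most $3\eta+\eta^2$. For $\eta\leq1/10$ the total is at most $c+6\eta$.
\end{proof}

The series~\eqref{TS} also shows how Weyl operators act on the spaces $\cG_{\{j\}}$.

\begin{lemma}\label{almost}
For large $d$ the following hold, with constants independent of $d$ and $N$.
\begin{enumerate}
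\item $\norm{[P_j,W(b)]}\leq C\sqrt d\,\dist((pb)_j,\Lambda)$ for all $b\in\Lambda^N/d$.
\item $\norm{(W(p_{\{j\}}^*\lambda/d)-\id)P_j}\leq C_\lambda/\sqrt d$ for each $\lambda\in\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $v=\sum_k|p_k|^2$ and $w_\mu=W(p_{\{j\}}^*\mu/d)$. Then $T_{\{j\}}=\frac vd\sum_{\mu\in\Lambda}e^{-\pi v|\mu|^2/2d}w_\mu$, and $\norm{T_{\{j\}}-P_j}$ is exponentially small in $d$.

\emph{1.} Let $x$ be a shortest representative of $(pb)_j$ modulo $\Lambda$. Conjugation by $W(b)$ multiplies $w_\mu$ by $e^{2\pi i\sigma(x,\mu)}$. Hence
$$\norm{[T_{\{j\}},W(b)]}\leq2\pi|x|\,\frac vd\sum_\mu|\mu|e^{-\pi v|\mu|^2/2d}=O(\sqrt d\,|x|).$$
If $x=0$ then $W(b)$ commutes with $T_{\{j\}}$ and thus with $P_j$. Otherwise $|x|$ is at least a constant times $1/d$, since $x\in\Lambda/d$, and the error from replacing $T_{\{j\}}$ by $P_j$ is absorbed in $C$.

\emph{2.} By~\eqref{weyl} we have
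$$(w_\lambda-\id)T_{\{j\}}=\frac vd\sum_\mu e^{-\pi v|\mu|^2/2d}\Big(e^{\pi v(\bar\lambda\mu-|\lambda|^2/2)/d}-1\Big)w_\mu.$$
Using $|e^y-1|\leq|y|e^{|y|}$ we find that the absolute values of the coefficients sum to $O(1/\sqrt d)$.
\end{proof}

\section{Quantum Phases}

We now take the spaces $\cG_S$ as ground spaces. Theorem~\ref{angles} will give the gap, and Lemma~\ref{almost} will give the obstruction to a commuting Hamiltonian.

\subsection{Coherent states as ground states of Hamiltonians}

The coherent vectors of a single site span $\cH$. Hence $h_j=\id-P_j$ acts only on the sites $j,\dots,j+r$, and it is the translate of a fixed projector $h$ on $\cH^{\otimes(r+1)}$. We put $H_S=\sum_{j\in S}h_j$. Open chains correspond to $S=\{1,\dots,N-r\}$. For the ring, $S=\bZ_N$, we simply write $H$ and $P$. If $\Lambda=\bZ[i]$ and $p=x-2$, then $h$ is the interaction defined by~\eqref{example}, see Appendix~\ref{appex}.

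\begin{theorem}\label{gap}
Let $p$ be hyperbolic.
\begin{enumerate}
\item If $d>M$ then $\ker H_S=\cG_S$. In particular $\dim\ker H=\prod_{\zeta^N=1}|p(\zeta)|^2$.
\item There are $\gamma>0$ and $d_0$ such that $H_S\geq\gamma(\id-P_S)$ for all $d\geq d_0$, all $N>r$ and all $S\subseteq\bZ_N$.
\item Let $p=x-\beta$, $d>M$ and $N\geq3$, and suppose that~\eqref{eta} holds with $k=2$ and $c=|\beta|/(1+|\beta|^2)$. Then $H_S\geq(1-2c-12\eta)(\id-P_S)$. For the interaction~\eqref{example} with $d\geq128$ the gap is at least $1/6$.
\end{enumerate}
\end{theorem}
\begin{proof}
Point~\emph{1.}~is Lemma~\ref{koszul}. For the other points we use~\cite[Lemma~6.3]{FNW}: if $Q,Q'$ are projectors and $(\id-Q)(\id-Q')$ is within $\varepsilon$ of the projector onto $\ker Q\cap\ker Q'$, then
\begin{align}
QQ'+Q'Q\geq-\varepsilon(Q+Q').\label{fnw}
\end{align}
It follows that the non-zero eigenvalues of $Q+Q'$ are at least $1-\varepsilon$. Likewise, suppose that projectors $Q_i$ are arranged in a cycle, that neighbours satisfy~\eqref{fnw} and that all other pairs commute. Then
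\begin{align}
\Big(\sum_iQ_i\Big)^2\geq(1-2\varepsilon)\sum_iQ_i.\label{cycle}
\end{align}

\emph{2.} We first treat sets of bounded size. By~\eqref{bounds} each row of $p$ has length at most $\sqrt M$ and distance at least $\sqrt m$ from the span of the other rows. The angle between two subspaces equals the angle between their orthogonal complements, so $\norm{q_Sq_{\{j\}}-q_{S\cup\{j\}}}\leq c_0:=\sqrt{1-m/M}$ for $j\notin S$. Put $g=(1-c_0)/2$. Given $k$, Theorem~\ref{angles} and~\eqref{fnw} show that for large $d$ and $|S|<k$ we have $(\id-P_S)+h_j\geq g(\id-P_{S\cup\{j\}})$. By induction,
\begin{align}
H_S\geq g^{|S|}(\id-P_S)\qquad\textnormal{for }|S|\leq k.\label{localgap}
\end{align}

Next we show that if $A\setminus B$ and $B\setminus A$ are more than $nr$ sites apart, then
\begin{align}
\norm{q_Aq_B-q_{A\cup B}}\leq2(1-m/M)^n.\label{overlap}
\end{align}
The matrices $X_S=\id-p_S^*p_S/M$ satisfy $\norm{X_S^n-q_S}\leq(1-m/M)^n$. For $z\in\ker p_B$ put $z^{(l)}=X_{A\cup B}^lz$. The entries of $pp^*$ vanish at distance greater than $r$ from the diagonal. By induction on $l$, we therefore have $(pz^{(l)})_j=0$ for all $j\in A\cup B$ at distance greater than $lr$ from $A\setminus B$. For $l\leq n$ this includes all of $B\setminus A$, so $X_{A\cup B}z^{(l)}=X_Az^{(l)}$. Hence $X_A^nq_B=X_{A\cup B}^nq_B$, which implies~\eqref{overlap}.

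Choose $n$ so that the bound in~\eqref{overlap} is at most $1/5$, and put $\ell=(n+1)r$ and $k=6\ell$. If $N<4\ell$ we apply~\eqref{localgap} directly. Otherwise we cut the ring into at least four consecutive arcs $I_i$ with lengths between $\ell$ and $2\ell$. Let $S_i$ be the set of $j\in S$ with $\{j,\dots,j+r\}\subseteq I_i\cup I_{i+1}$, and let $Q_i=\id-P_{S_i}$. Each $j\in S$ lies in one or two of the $S_i$, and non-neighbouring $Q_i$ act on disjoint sets of sites. If $j\in S_i\setminus S_{i+1}$ and $j'\in S_{i+1}\setminus S_i$, then $j\in I_i$ and $j'+r\in I_{i+2}$, so $j$ and $j'$ are more than $nr$ sites apart. By~\eqref{overlap} and Theorem~\ref{angles}, inequality~\eqref{cycle} holds with $\varepsilon=1/4$ once $d$ is large. We conclude that
$$H_S\geq\frac12\sum_iH_{S_i}\geq\frac{g^{4\ell}}2\sum_iQ_i\geq\frac{g^{4\ell}}4(\id-P_S).$$
None of the conditions on $d$ depends on $N$ or $S$.

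\emph{3.} The cosine of the angle between two consecutive rows of $p$ is $c$. By Theorem~\ref{angles}, inequality~\eqref{cycle} applies to the $h_j$, $j\in S$, with $\varepsilon=c+6\eta$. For $\Lambda=\bZ[i]$ and $\beta=2$ we have $c=2/5$ and $M=9$. If $d\geq128$ then
$$\eta=\frac{25}{21}\bigg[\Big(\sum_{l\in\bZ}e^{-\pi dl^2/42}\Big)^4-1\bigg]<10^{-3},$$
so the gap is at least $0.188>1/6$.
\end{proof}

\subsection{Equivalence classes of gapped Hamiltonians}\label{equiv}

We call a Hamiltonian \emph{commuting} if it is a sum of mutually commuting Hermitian local terms. It may be frustrated and need not be translationally invariant. Since we want to prove inequivalence, we use a generous notion of equivalence.

\begin{definition}\label{def:phase}
Two families of Hamiltonians on rings are \emph{equivalent} if, after adding ancillas that are held in a product state by on-site terms, they are joined for infinitely many $N$ by a continuous, piecewise $C^1$ path $H^{(t)}=\sum_jh_j^{(t)}$, $t\in[0,1]$, with the following properties.
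\begin{enumerate}
\item The ranges, the norms and the $t$-derivatives of the $h_j^{(t)}$ are bounded uniformly in $j$, $t$ and $N$.
\item The gap of $H^{(t)}$ above its ground space is bounded away from zero uniformly in $t$ and $N$.
\end{enumerate}
\end{definition}

This includes the translationally invariant analytic paths of~\cite{SW} and the paths on blocked chains of~\cite{SPC}.

For translationally invariant paths there is a short argument, since the degeneracy is constant along a gapped path. A translationally invariant, frustration-free, commuting nearest-neighbour chain has $\tr A^n$ ground states on a ring of $n$ sites, where $A$ is a fixed matrix~\cite[Sec.~III]{Beigi}. After blocking $l$ sites, the chain~\eqref{example} has $(4^l)^n-2(2^l)^n+1$ ground states. These sequences cannot agree for all large $n$, because $2^l$ would be an eigenvalue of $A$ with multiplicity $-2$.

Counting no longer suffices when translational invariance is dropped or further degenerate systems are added. We then use locality. Say that a unitary $U$ on a ring has \emph{spread} $\rho$ if, for every operator $X$ with $\norm X\leq1$ supported on an arc, $UXU^*$ is within $1/20$ of an operator supported within distance $\rho$ of that arc. A nearest-neighbour circuit of depth $\rho$ has spread $\rho$. We will use quasi-adiabatic continuation~\cite{HW} in the form proved in~\cite[Secs.~2--4]{BMNS}: for a path as in Definition~\ref{def:phase} there is a unitary that maps the ground space of $H^{(0)}$ onto that of $H^{(1)}$ and obeys a Lieb--Robinson bound with superpolynomial decay, uniformly in $N$. In particular its spread is bounded independently of $N$.

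\subsection{An index for pairs of approximate symmetries}

Let $Q\neq0$ be a projector on a finite-dimensional Hilbert space. We call a unitary $u$ an \emph{$\varepsilon$-symmetry} of $Q$ if $\norm{[Q,u]}\leq\varepsilon$. A pair $(u,v)$ of $\varepsilon$-symmetries is \emph{$\varepsilon$-admissible} if also $\norm{[u,v]}\leq\varepsilon$. We write $X_Q$ for the operator $QXQ$ on $\ran Q$. Any two $\varepsilon$-symmetries satisfy
\begin{align}
u_Q^*u_Q\geq(1-\varepsilon^2)\id,\qquad\norm{(uv)_Q-u_Qv_Q}\leq\varepsilon^2.\label{compress}
\end{align}
For a $1/4$-admissible pair this gives $\norm{[u_Q,v_Q]}\leq3/8$ and $\norm{u_Qv_Qu_Q^{-1}v_Q^{-1}-\id}\leq2/5$.

\begin{definition}[Index~\cite{EL,Exel}]
The \emph{index} of a $1/4$-admissible pair is
$$\ind_Q(u,v)=\frac1{2\pi i}\tr\log\big(u_Qv_Qu_Q^{-1}v_Q^{-1}\big),$$
where $\log$ is the principal branch.
\end{definition}

\begin{lemma}\label{indexlemma}\
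\begin{enumerate}
\item The index is an integer. It is constant along continuous paths of $(Q,u,v)$ on which the pair stays $1/4$-admissible.
\item If $(u_1,v),\dots,(u_n,v)$ are $1/(4n)$-admissible, then $\ind_Q(u_1\cdots u_n,v)=\sum_l\ind_Q(u_l,v)$.
\item If $u,v$ are $\delta$-symmetries with $\delta\leq1/4$, and $uv=e^{2\pi i\vartheta}vu$ with $2\pi|\vartheta|\leq1/4$, then $|\ind_Q(u,v)/\tr Q-\vartheta|\leq\delta^2$.
\item If $(u,v)$ is $1/4$-admissible and $u_Q,v_Q$ are within $1/20$ of two commuting operators on $\ran Q$, then $\ind_Q(u,v)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{1.} For invertible $a,b$ with $\norm{aba^{-1}b^{-1}-\id}<1$, the number $\tr\log(aba^{-1}b^{-1})$ depends continuously on $a$ and $b$. It lies in $2\pi i\bZ$ because $\det(aba^{-1}b^{-1})=1$. The ranges of a continuous path of projectors can be identified by a continuous path of unitaries.

\emph{2.} Let $R_\theta$ be the rotation by the angle $\theta$ that mixes two copies of the Hilbert space. It commutes with $Q\oplus Q$ and with $v\oplus v$. The path $(u_1\oplus\id)R_\theta(u_2\oplus\id)R_\theta^*$ joins $u_1u_2\oplus\id$ to $u_1\oplus u_2$. Along it, the norms of the commutators with $Q\oplus Q$ and $v\oplus v$ are at most the sums of those for $u_1$ and $u_2$. Now use~\emph{1.}~and induction.

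\emph{3.} By~\eqref{compress} we have $u_Qv_Qu_Q^{-1}v_Q^{-1}=e^{2\pi i\vartheta}(\id+X)$ with $\norm X\leq2\delta^2/(1-\delta^2)$. The logarithm of each eigenvalue is thus within $3\delta^2$ of $2\pi i\vartheta$.

\emph{4.} Move $u_Q$ and $v_Q$ linearly to the commuting operators. Along the way the smallest singular values exceed $0.9$, and the commutator has norm at most $3/8+4/20+2/400<0.6$. So the multiplicative commutator stays within $0.6/0.81<1$ of $\id$, and the argument of~\emph{1.}~applies.
\end{proof}

Fix a basis $\lambda_1,\lambda_2$ of $\Lambda$. For $\lambda\in\Lambda$ let $u_j(\lambda)$ be the operator $W(\lambda/d)$ on the site $j$. In the example~\eqref{example}, $u_j(1)$ and $u_j(i)$ are clock and shift matrices.

\begin{theorem}\label{nonzero}
Let $p$ be hyperbolic and let $d$ be sufficiently large. There are an integer $L$ and a product $V$ of single-site unitaries on $[-L,L]$ such that the following hold on every ring with $N>2L+r$.
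\begin{enumerate}
\item $V$ and all $u_j(\lambda_1),u_j(\lambda_2)$ are $1/100$-symmetries of $P_S$, for every $S$.
\item Among any $r$ consecutive sites outside $[-L,L]$ there is a site $j$ with $\ind_P(u_j(\lambda_i),V)\neq0$ for $i=1$ or $i=2$.
\end{enumerate}
\end{theorem}

The idea is to estimate the index at a site inside the support of $V$, where the two operators commute up to a known phase. An exact recursion then carries its non-vanishing around the ring.

\begin{proof}
\emph{Choice of constants.} Let $1/p(x)=\sum_{l\in\bZ}c_lx^l$ be the Laurent expansion on the unit circle and put $t_j=\lambda_1c_{-j}$. The sequence $t$ decays exponentially and solves $(pt)_j=\lambda_1\delta_{j,0}$ on $\bZ$. Infinitely many $t_j$ are non-zero, since $1/p$ has a pole in $\bC\setminus\{0\}$.

Choose $n\geq2$ such that, for $i=1,2$, the elements $\bar p_0\lambda_i,\dots,\bar p_r\lambda_i$ of $\Lambda$ can be written as sums of $\pm\lambda_1,\pm\lambda_2$ with at most $n$ summands in total. Choose $R\geq1$ such that $4\pi|\lambda_i||t_j|\leq1/(4n)$ for $|j|\geq R$ and $i=1,2$. Finally choose $j_0$ with $|j_0|\geq R$ and $t_{j_0}\neq0$. These choices do not depend on $d$.

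\emph{1.} Let $b_j$ be a point of $\Lambda/d$ nearest to $t_j$. Then $|b_j-t_j|=O(1/d)$ and $|b_j|\leq2|t_j|$. There is $L=O(\log d)$ with $L\geq|j_0|$ such that $b_j=0$ for $|j|>L$. We regard $b$ as a sequence on the ring and put $V=W(b)$. At most $2L+r+1$ of the numbers $(pb)_j$ are non-zero, and each is within $O(1/d)$ of $(pt)_j\in\Lambda$. Lemma~\ref{almost} gives
$$\norm{[H_S,V]}=O(\log d/\sqrt d),\qquad\norm{[H_S,u_j(\pm\lambda_i)]}=O(1/\sqrt d).$$
For any unitary $u$, Theorem~\ref{gap} gives $\gamma\norm{(\id-P_S)uP_S}\leq\norm{H_SuP_S}\leq\norm{[H_S,u]}$. The same holds for $u^*$, so $\norm{[P_S,u]}\leq\norm{[H_S,u]}/\gamma$. Hence $V$ and the $u_j(\pm\lambda_i)$ are $\delta$-symmetries with $\delta=O(\log d/\sqrt d)$, uniformly in $N$ and $S$. We take $d$ so large that $\delta\leq\min\{1/100,1/(4n)\}$.

\emph{2.} Let $I$ be the arc of the ring complementary to $(-R,R)$. By~\eqref{weyl},
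$$u_j(\lambda)V=e^{2\pi i\sigma(\lambda,b_j)}\,Vu_j(\lambda).$$
So for $j\in I$ the pairs $(u_j(\pm\lambda_i),V)$ are $1/(4n)$-admissible. Define $s_j\in\bC$ for $j\in I$ by
$$\sigma(\lambda_i,s_j)=\ind_P(u_j(\lambda_i),V)/\tr P,\qquad i=1,2.$$
Point~\emph{3.}~of Lemma~\ref{indexlemma} gives $s_{j_0}=t_{j_0}+O(\delta^2+1/d)$. Thus $s_{j_0}\neq0$ for large $d$, uniformly in $N$.

Suppose that $j,\dots,j+r$ all lie in $I$, and consider
$$w=W(p_{\{j\}}^*\lambda_i/d)=\prod_{k=0}^ru_{j+k}(\bar p_k\lambda_i).$$
Up to a phase, which does not affect the index, $w$ is a product of at most $n$ operators $u_{j+k}(\lambda_1)^{\pm1}$, $u_{j+k}(\lambda_2)^{\pm1}$. By point~\emph{2.}~of Lemma~\ref{indexlemma},
$$\ind_P(w,V)/\tr P=\sum_k\sigma(\bar p_k\lambda_i,s_{j+k})=\sigma\Big(\lambda_i,\sum_kp_ks_{j+k}\Big).$$
On the other hand $P\leq P_j$, so Lemma~\ref{almost} gives $\norm{w_P-\id}\leq1/20$ for large $d$. As $\id$ commutes with $V_P$, point~\emph{4.}~of Lemma~\ref{indexlemma} shows that $\ind_P(w,V)=0$. This holds for $i=1,2$, and we obtain the exact recursion
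$$\sum_{k=0}^rp_ks_{j+k}=0.$$
Since $p_0p_r\neq0$, it can be solved in both directions. If $s$ vanished on $r$ consecutive sites of $I$, it would vanish on all of $I$, contrary to $s_{j_0}\neq0$.
\end{proof}

\subsection{Phases without commuting Hamiltonians}

On the infinite chain let $\mathfrak A$ be the quasi-local observable algebra, and let $\mathfrak S$ be the set of states $\omega$ with $\omega(h_j)=0$ for all $j\in\bZ$. In this setting phases are compared by quasi-local automorphisms~\cite{BMNS}. We allow arbitrary isomorphisms. By a \emph{commuting projector model} we mean a countable set of finite-dimensional spins together with mutually commuting projectors $k_l$ of finite support, such that each spin lies in finitely many supports. Its ground states are the states that vanish on all $k_l$. No geometry is assumed.

\begin{theorem}\label{main}
Let $p$ be hyperbolic and let $d$ be sufficiently large. There is a constant $C$ such that the following hold.
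\begin{enumerate}
\item Add arbitrary finite-dimensional ancillas to the sites of the ring, and let $P'\neq0$ be any projector on the ancillas. Let $Q$ be the ground projector of a commuting Hamiltonian whose terms act on at most $\rho$ consecutive sites. If a unitary $U$ of spread $\rho$ satisfies $\norm{U(P\otimes P')U^*-Q}\leq1/20$, then
$$\rho\geq N/8-C.$$
\item $H$ is not equivalent to any commuting Hamiltonian of bounded range. This remains true after stacking $H$ with any other chain.
\item No $*$-isomorphism from $\mathfrak A$ onto the observable algebra of a commuting projector model carries $\mathfrak S$ onto the set of ground states of that model. This remains true after adding to each site an ancilla in a fixed pure state.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{1.} Put $C=(L+r)/4$ and suppose that $\rho<N/8-C$. By Theorem~\ref{nonzero} there is a site $j$ at distance at least $N/2-L-r>4\rho$ from $[-L,L]$ and an operator $u=u_j(\lambda_i)$ with $\ind_P(u,V)\neq0$. Let $u'=U(u\otimes\id)U^*$ and $V'=U(V\otimes\id)U^*$. These commute and are $1/100$-symmetries of $\tilde Q=U(P\otimes P')U^*$. One can join $\tilde Q$ to $Q$ by a path of projectors within distance $1/20$ of $\tilde Q$, and the pair stays $1/4$-admissible along it. Therefore
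$$\ind_Q(u',V')=\ind_{\tilde Q}(u',V')=\tr P'\cdot\ind_P(u,V)\neq0.$$

By the definition of the spread, $u'$ and $V'$ are within $1/20$ of operators $X$ and $Y$ supported within distance $\rho$ of $j$ and of $[-L,L]$, respectively. Let $K$ be the commuting Hamiltonian and let $\bar X$ be the time average of $e^{itK}Xe^{-itK}$. Only the terms of $K$ that meet the support of $X$ contribute, so $\bar X$ is supported within distance $2\rho$ of $j$. Moreover $\bar X$ commutes with $Q$, and $\bar X_Q=X_Q$. The average $\bar Y$ has the corresponding properties. The supports of $\bar X$ and $\bar Y$ are disjoint, so $X_Q$ and $Y_Q$ commute. Point~\emph{4.}~of Lemma~\ref{indexlemma} now gives $\ind_Q(u',V')=0$, a contradiction.

\emph{2.} An equivalence would provide unitaries as in~\emph{1.}~with bounded spread for infinitely many $N$, see Section~\ref{equiv}. Here $P'$ is the ground projector of the added systems.

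\emph{3.} Suppose that such an isomorphism exists, and use it to identify the two algebras. In the universal representation let $P_\infty$ be the projector onto the common kernel of the $h_j$. A unit vector lies in this kernel iff its state lies in $\mathfrak S$. Hence $P_\infty$ is also the projector onto the common kernel of the $k_l$. Put $\Delta(X)=\norm{[P_\infty,X]}$ and $\delta=1/100$, and let $u=u_0(\lambda_i)$ with $i=1$ or $2$. As $P_\infty$ is a strong limit of ground projectors of open chains, Theorem~\ref{nonzero} gives $\Delta(u)\leq\delta$. We proceed in three steps.

\emph{Contracting $u$.} There is a unitary $u'$ supported on finitely many spins of the commuting model and joined to $u$ by a path of unitaries within distance $\delta$ of $u$. Along this path $\Delta\leq3\delta$. Let $F$ be the product of the finitely many $\id-k_l$ whose supports meet that of $u'$, and let $F'$ be the strongly convergent product of the others. Then $P_\infty=FF'$. The $C^*$-algebra $\mathfrak N$ generated by $u'$ and $F$ is finite-dimensional and commutes with $F'$. The kernel of the homomorphism $X\mapsto XF'$ on $\mathfrak N$ is $\mathfrak N(\id-z)$ for a central projector $z\in\mathfrak N$. Thus
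$$\Delta(X)=\norm{[F,X]z}\qquad\textnormal{for }X\in\mathfrak N.$$
The element $(Fu'F+(\id-F)u'(\id-F))z$ is within $3\delta$ of $u'z$. Its unitary part $w\in\mathfrak Nz$ commutes with $F$ and is within $6\delta$ of $u'z$. We move $u'z$ to $w$ through unitaries within $6\delta$ of $u'z$. We then move $w$ to $z$ inside the commutant of $F$ in $\mathfrak Nz$, and $u'(\id-z)$ to $\id-z$ inside $\mathfrak N(\id-z)$. This is possible because finite-dimensional $C^*$-algebras have connected unitary groups. Altogether $u$ is joined to $\id$ by a norm-continuous path of unitaries in $\mathfrak A$ with $\Delta\leq15\delta$.

Apply to this path the conditional expectation onto a long interval of the original chain, and take unitary parts. We obtain a path $u(s)$ from $u$ to $\id$ that is supported on a fixed finite interval and satisfies $\Delta(u(s))\leq1/5$.

\emph{Passing to rings.} We claim that on all sufficiently long rings every $u(s)$ is a $1/4$-symmetry of $P$. If not, then by compactness of the path there are an operator $X$ of the form $u(s)$ or $u(s)^*$ and normalized ground states $\psi_n$ of rings of diverging length such that $\norm{(\id-P)X\psi_n}\geq0.24$. After passing to a subsequence, the $\psi_n$ converge on local observables to a state $\omega\in\mathfrak S$. Let $\Omega$ be its GNS vector and $H_\omega$ its GNS Hamiltonian.

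The spectral measure $\nu_n$ of $H$ in the vector $X\psi_n$ has Fourier transform $\langle\psi_n,X^*e^{itH}Xe^{-itH}\psi_n\rangle$. The finite-volume dynamics of $X$ converge in norm~\cite[Sec.~6.2.1]{BR}. So the $\nu_n$ converge weakly to the spectral measure $\nu$ of $H_\omega$ in $X\Omega$. Each $\nu_n$ is supported in $\{0\}\cup[\gamma,\infty)$ and gives weight at least $0.24^2$ to $[\gamma,\infty)$. Hence $\nu([\gamma,\infty))\geq0.24^2$.

On the other hand, the vectors $Y\Omega$ with local $Y$ form a core for $H_\omega$, and $H_\omega Y\Omega=\sum_jh_jY\Omega$ is a finite sum. It follows that $\ker H_\omega$ contains the common kernel of the $h_j$. Thus $\nu([\gamma,\infty))\leq\norm{(\id-P_\infty)X\Omega}^2\leq\Delta(X)^2\leq0.2^2$. This contradiction proves the claim.

\emph{Conclusion.} We have paths as above for $i=1$ and $i=2$. On a sufficiently long ring, Theorem~\ref{nonzero} provides $i$ and a site $j$ near $N/2$ with $\ind_P(u_j(\lambda_i),V)\neq0$. The translate by $j$ of the corresponding path consists of $1/4$-symmetries of $P$ that commute with $V$. By point~\emph{1.}~of Lemma~\ref{indexlemma} the index equals $\ind_P(\id,V)=0$, a contradiction.

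Ancillas in a state $\ket0$ are included by adding the on-site terms $\id-\proj0$ to $H$. The chain stays frustration-free and gapped and the index is unchanged, so the same proof applies.
\end{proof}

We record three consequences for nearest-neighbour chains.

\begin{corollary}
For each of the following properties there is a gapped, frustration-free, translationally invariant nearest-neighbour chain of projectors that has this property and is not equivalent to any commuting Hamiltonian of bounded range.
\begin{enumerate}
\item Its degeneracy on the ring of $N$ sites is the number of $\mathbb F_{q^N}$-points of a prescribed elliptic curve over $\mathbb F_q$. In particular, infinitely many equivalence classes contain no commuting Hamiltonian.
\item For a prescribed $\varepsilon>0$ it satisfies $\norm{[h_j,h_{j+1}]}\leq\varepsilon$ and has gap at least $1-\varepsilon$, for all $N\geq3$.
\item On every ring it has the same degeneracy as a fixed classical nearest-neighbour chain.
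\end{enumerate}
\end{corollary}
\begin{proof}
\emph{1.} By Hasse's theorem the number of points is $|\beta^N-1|^2$, where $\beta$ is a rational or imaginary quadratic integer with $|\beta|=\sqrt q$~\cite[Ch.~V]{Silverman}. Let $\Lambda$ be a rescaling of $\bZ[\beta]$, or $\bZ[i]$ if $\beta\in\bZ$, and let $p=x-\beta$. Now apply Theorems~\ref{gap} and~\ref{main}. Different $q$ give different growth rates of the degeneracy, hence inequivalent chains.

\emph{2.} Take $p=x-\beta$ with a large integer $\beta$, and then take $d$ large. By Theorem~\ref{angles} we have $\norm{[h_j,h_{j+1}]}\leq2(c+6\eta)$ with $c=\beta/(1+\beta^2)$. The gap is bounded in point~\emph{3.}~of Theorem~\ref{gap}.

\emph{3.} Take $p=x-2$ with $d$ large, and enlarge each site to $\cH\oplus\bC^2\oplus\bC^2$. Let the interaction be $h$ if both sites are in the first summand, zero if both are in the second or both are in the third, and $\id$ otherwise. This chain is gapped and has $(2^N-1)^2+2\cdot2^N=4^N+1$ ground states. So has the classical chain on $\bC^4\oplus\bC$ that penalizes neighbours in different summands. Extend $u_j(\lambda_i)$ and the factors of $V$ by the identity on the new summands. They remain $1/100$-symmetries of the ground projector and their index is unchanged. The proof of points~\emph{1.}~and~\emph{2.}~of Theorem~\ref{main} therefore applies.
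\end{proof}

Theorem~\ref{main} concerns chains with exponentially many ground states and is consistent with the known results at bounded degeneracy. As for degenerate MPS parent Hamiltonians, we make no claim of stability under arbitrary perturbations. We have not determined the smallest local dimension at which the phenomenon occurs. Nor have we classified the new phases. Natural questions are when two hyperbolic polynomials with the same modulus on the unit circle give equivalent chains, and which obstructions besides the index can keep a gapped chain from being equivalent to a commuting one.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{calculus}}\label{appcalc}
\begin{enumerate}
\item Both sides factorize over the sites, so let $N=1$. For $F,G\in\cH$ and $\lambda\in\Lambda$ consider the entire function
$$f(z,w)=e^{\pi(\bar\lambda z-\lambda w)}\,\overline{G(\bar w)}\,F(z)\,e^{-\pi dzw}.$$
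It is invariant under $(z,w)\mapsto(z+\mu,w+\bar\mu)$ for $\mu\in\Lambda$, because this holds on the real subspace $w=\bar z$. The integral $\int_Ef(z+a,\bar z)$ is holomorphic in $a$. Its derivative is the integral of a derivative of a periodic function and therefore vanishes. Comparing $a=0$ with $a=-\lambda/d$ gives
$$d\int_Ee^{2\pi i\sigma(\lambda,z)}\langle G,e_z\rangle\langle e_z,F\rangle=e^{-\pi|\lambda|^2/2d}\,\langle G,W(\lambda/d)F\rangle.$$
The assertion follows by Fourier inversion.

\item Let $\mathfrak W$ be the universal $C^*$-algebra generated by unitaries $w_\lambda$, $\lambda\in\Lambda^N$, with $w_\lambda w_\mu=e^{\pi i\sigma(\lambda,\mu)/d}w_{\lambda+\mu}$. Both Hilbert spaces carry a representation $w_\lambda\mapsto W(\lambda/d)$, so it suffices to show that the one on Fock space is faithful. The group $E^N$ acts on $\mathfrak W$ by $w_\lambda\mapsto e^{2\pi i\sigma(z,\lambda)}w_\lambda$. On Fock space this action is conjugation by $W(z)$, so it preserves the kernel of the representation. If $X$ lies in the kernel, then so does the average of $X^*X$ over $E^N$. This average is a multiple of the identity and must therefore vanish. Since the integrand is positive and continuous, $X=0$.

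\item We bound the operator norm by the Hilbert--Schmidt norm. Evaluation on monomials shows that
$$\Gamma(c)=(d/c)^k\int_{\bC^k}e^{-\pi d|z|^2(1-c)/c}\,\proj z,\qquad\langle z|\Gamma(c)|z\rangle=e^{-\pi d(1-c)|z|^2}.$$
The squared Hilbert--Schmidt norm is therefore
\begin{align*}
\tr\big(\Gamma(c)W(a)^*\Gamma(c)W(a)\big)&=(d/c)^k\int_{\bC^k}e^{-\pi d|z|^2(1-c)/c}\,e^{-\pi d(1-c)|z+a|^2}\\
&=(1-c^2)^{-k}\exp\Big(-\pi d\,\frac{1-c}{1+c}\,|a|^2\Big).
\end{align*}
\end{enumerate}

\subsection{The interaction for the doubling map}\label{appex}
Let $\Lambda=\bZ[i]$. For $a\in\bZ_d$ put
$$F_a(z)=e^{\pi dz^2/2}\sum_{k\equiv a\ (\mathrm{mod}\ d)}e^{-\pi k^2/d+2\pi ikz}.$$
Direct substitution gives $W(1/d)F_a=e^{-2\pi ia/d}F_a$ and $W(i/d)F_a=F_{a-1}$. Taking $d$-th powers shows that $F_a\in\cH$. The same two relations show that the $F_a$ are orthogonal and have equal norms. After normalization they identify $\cH$ with $\bC^d$, and $e_z$ becomes a non-zero multiple of $\overline{\varphi(z)}=\varphi(-\bar z)$. The map $z\mapsto-\bar z$ commutes with doubling. For $p=x-2$ the kernel of $h$ is therefore the span of the vectors $\varphi(z)\otimes\varphi(2z)$, as stated in the introduction.

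\end{document}
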